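# Sharp forms of the Turán and Turán–Nazarov inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inequalities of Chebyshev, Pólya and Remez, and their analogues on the circle, say how small a polynomial of given degree can be on a set of given measure. Turán and Nazarov showed that the degree can be replaced by the number of terms, at the price of a factor exponential in that number. We remove this exponential loss for intervals, and asymptotically for small measurable sets. For sums with $N$ terms and complex exponents, the best constant in the Turán–Nazarov inequality tends to the polynomial value $4$ as the relative measure of the set tends to zero. Turán's lemma holds with the Chebyshev polynomial $T_{N-1}$, up to a factor $6N$. We also prove Erdélyi's conjectured inequality $|f(0)|\le N\|f\|_{L^2[0,1]}$ and an asymptotically sharp Arestov–Mendelev theorem for arbitrary spectra.

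## 1. Introduction

Let $\mathcal E_N$ be the set of sums $f(t)=\sum c_ke^{\lambda_kt}$ with at most $N$ terms, where $c_k,\lambda_k\in\mathbb C$. Let $\mathcal E_N^+$ be the subset with all $\operatorname{Re}\lambda_k\ge0$. It contains every trigonometric sum with $N$ real frequencies. Throughout, $n=N-1$, $T_n$ is the Chebyshev polynomial, $|E|$ is length, and $C,c$ are positive absolute constants.

Replacing $t$ by $(e^{i\delta t}-1)/(i\delta)$ shows that every polynomial of degree $n$ is a locally uniform limit of sums with $N$ imaginary exponents. So no inequality for these sums can be better than the one for polynomials. The question is whether it is any worse.

### Measurable sets

Nazarov [N] proved that there is an absolute constant $A$ such that

$$\sup_I|f|\le e^{|I|\max|\operatorname{Re}\lambda_k|}\Big(\frac{A|I|}{|E|}\Big)^{n}\sup_E|f| \tag{1}$$

for all $f\in\mathcal E_{n+1}$, all intervals $I$, and all measurable $E\subset I$ with $|E|>0$. His constant is large. Friedland's recent proof [F] leaves it unspecified.

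Let $A(L)$ be the least constant that works in (1) for all $n$ when $|E|/|I|=L$. For polynomials the Remez constant is $T_n(2/L-1)$, so $A(L)\ge(1+\sqrt{1-L})^2$.

**Theorem A.** *If $n\ge1$, $f\in\mathcal E_{n+1}^+$, $f(0)\ne0$ and $\varepsilon>0$, then*

$$\big|\{t\in[0,1]:|f(t)|\le\varepsilon^n|f(0)|\}\big|\le4\varepsilon(1+C\varepsilon^c).\tag{2}$$

*Consequently $A(L)\le4+CL^c$, and $A(L)\to4$ as $L\to0$.*

### Intervals

Turán's lemma ([T]; see [E, Lemma 12.1]) states that

$$|f(0)|\le\Big(\frac{2e(a+\ell)}{\ell}\Big)^N\sup_{[a,a+\ell]}|f|,\qquad f\in\mathcal E_N^+,\quad a,\ell>0.$$

Put $\rho(x)=1+2x+2\sqrt{x+x^2}$, so that $T_n(1+2x)=(\rho^n+\rho^{-n})/2$. Answering a question of Chen and Price, Zhang [Z] proved for imaginary exponents that

$$|f(-x)|\le CN\rho(x)^{4N}\|f\|_{L^2[0,1]},$$

with a somewhat better constant in the exponent for small $x$. We obtain the exact exponent at every distance.

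**Theorem B.** *For $f\in\mathcal E_N^+$ and $x\ge0$,*

$$|f(-x)|\le3N\rho(x)^{N-1}\|f\|_{L^2[0,1]}.$$

*Hence the best constant in Turán's lemma lies between $T_{N-1}(1+2a/\ell)$ and $6N\,T_{N-1}(1+2a/\ell)$.*

The case $x=0$ has its own history. After work of Halász, Kós [K] proved $|f(0)|\le2N\|f\|_{L^2[0,1]}$. Denisov [D] obtained $\pi N/2$ for imaginary exponents, and Erdélyi [E] extended this to $\mathcal E_N^+$. Erdélyi proved the constant $N$ for real nonnegative exponents, and conjectured it in general, at least up to a factor $1+o(1)$.

**Theorem C.** *For every $f\in\mathcal E_N^+$ we have $|f(0)|\le N\|f\|_{L^2[0,1]}$. The constant is best possible for every $N$.*

### The circle

Arestov and Mendelev [AM] proved that a monic polynomial $p$ of degree $n$ with zeros on the unit circle $\mathbb T$ satisfies $\max_E|p|\ge2\sin^n(|E|/4)$ for compact $E\subset\mathbb T$. Tikhonov and Yuditskii [TY] proved

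$$\sup_{\mathbb T}|p|\le T_n\big(1/\sin(|E|/4)\big)\sup_E|p|$$

for all $p$ of degree $n$. Both bounds are sharp. For $n+1$ terms and arbitrary degree, Nazarov [N] proved $\sum|c_k|\le(14\cdot2\pi/|E|)^n\sup_E|p|$.

**Theorem D.** *Let $p(z)=\sum_{k=0}^nc_kz^{m_k}$, with $n\ge1$, integers $m_0<\dots<m_n$ and nonzero $c_k$. For measurable $E\subset\mathbb T$ with $|E|>0$,*

$$\max\Big(\sum_k|c_k|,\ 2^n|c_n|\Big)\le\Big(1+\cot\frac{|E|}8\Big)^n\sup_E|p|.$$

By [TY], the base cannot be lowered below $\cot(|E|/8)$. Thus, as $|E|\to0$, the optimal replacement for Nazarov's $14$ is $4/\pi$.

For example, let $f$ be a real trigonometric polynomial with a constant term and any $n$ positive integer frequencies. If its highest harmonic has amplitude $y\ge2$, then

$$|\{t\in[0,2\pi]:|f(t)|<1\}|\le8\operatorname{arccot}\big(2(y/2)^{1/(2n)}-1\big).$$

For the frequencies $1,\dots,n$, the exact bound in [AM] is $4\arcsin y^{-1/(2n)}$. The ratio of the two bounds tends to $2^{1/(2n)}$ as $y\to\infty$.

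### Scope and methods

We do not determine $A(L)$ for fixed $L$. Zhang [Z] asks whether polynomials are exactly extremal in the $L^2$ problem of Theorem B. We prove this at $x=0$, and up to a factor $6N$ elsewhere.

Theorem C follows by optimizing over the exponents. The identities used were suggested by the deformation equations of [JMMS], but we prove them directly. Theorem B follows from Theorem C by a weighted energy estimate.

For Theorems A and D we remove exponents one at a time, following Nazarov. We combine the resulting logarithmic derivatives into a single holomorphic function with values in a half-plane, and then apply a weak-type estimate only once. Theorem A also needs a precise count of the zeros near the real axis.

### Newton's formula

Write $D=d/dz$. Let $e_k(z)$ be the divided difference of $s\mapsto e^{sz}$ at $\lambda_0,\dots,\lambda_k$. If $f$ has exponents $\lambda_0,\dots,\lambda_m$ and $f_k=\prod_{j<k}(D-\lambda_j)f$, then

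$$f(w+z)=\sum_{k=0}^mf_k(w)e_k(z),\qquad |e_k(z)|\le\frac{|z|^k}{k!}\max_j|e^{\lambda_jz}|.\tag{3}$$

For $f=e^{\lambda_jz}$ the identity is Newton's interpolation formula, and the general case follows by linearity. The bound follows from the Hermite–Genocchi formula.

## 2. Proof of Theorem C

Sharpness follows from the orthonormal Legendre polynomials on $[0,1]$, whose squares at $0$ sum to $\sum_{k<N}(2k+1)=N^2$.

For $\lambda\in\mathbb C^N$, let $V=V_\lambda$ be the kernel of $\prod_k(D-\lambda_k)$, with inner product $\langle f,g\rangle=\int_0^1f\bar g$. Repeated exponents are allowed. Let $P$ be the orthogonal projection onto $V$. Define $u,v\in V$ by

$$f(0)=\langle f,u\rangle,\qquad f(1)=\langle f,v\rangle\qquad(f\in V).$$

Put $K(\lambda)=u(0)=\|u\|^2$ and $q=u(1)$. We must show that $K\le N^2$ on $H=\{\lambda:\operatorname{Re}\lambda_k\ge0\text{ for all }k\}$.

The divided differences $e_0,\dots,e_{N-1}$ form a basis of $V$ depending holomorphically on $\lambda$. So $K$ is smooth on $\mathbb C^N$.

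Also, $K$ is bounded on $H$. Indeed, if $\tau_h$ is translation by $h>0$, then $\prod_k(1-e^{-\lambda_kh}\tau_h)$ annihilates $V$. Hence $|f(0)|\le\sum_{j=1}^N\binom Nj|f(jh)|$. Averaging over $0<h<1/N$ gives $|f(0)|\le N2^N\|f\|$.

**Step 1: identities.** Let $\mu$ be one of the distinct exponents, and let $m=m_\mu$ be its multiplicity. Put

$$\psi_\mu=(1-P)(t^me^{\mu t}).$$

Define $\chi_\mu\in V$ by requiring that $\langle f,\chi_\mu\rangle$ be the coefficient of $t^{m-1}e^{\mu t}$ in $f$, for all $f\in V$. We omit the subscripts when $\mu$ is fixed.

We have $\psi\perp V$ and $\chi\perp(D-\mu)V$. Moreover,

$$(D-\mu)\psi\in mt^{m-1}e^{\mu t}+(D-\mu)V\subset V.$$

Integrating the derivatives of $|\psi|^2$, $|\chi|^2$ and $\psi\bar\chi$ therefore gives

$$|\psi(1)|^2-|\psi(0)|^2=2\operatorname{Re}\mu\,\|\psi\|^2,\qquad |\chi(1)|^2-|\chi(0)|^2=2\operatorname{Re}\mu\,\|\chi\|^2,\tag{4}$$

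$$\psi(1)\overline{\chi(1)}=\gamma_\mu+m,\qquad\text{where }\gamma_\mu:=\psi(0)\overline{\chi(0)}.\tag{5}$$

If $\operatorname{Re}\mu=0$, these identities give $|\gamma_\mu|=|\gamma_\mu+m|$. That is,

$$\operatorname{Re}\gamma_\mu=-m/2\qquad\text{if }\operatorname{Re}\mu=0.\tag{6}$$

The coefficients of $t^{m-1}e^{\mu t}$ in $u$ and $v$ are $\overline{\chi(0)}$ and $\overline{\chi(1)}$. Hence

$$(1-P)(tu)=\sum_\mu\overline{\chi_\mu(0)}\,\psi_\mu,\qquad(1-P)(tv)=\sum_\mu\overline{\chi_\mu(1)}\,\psi_\mu .$$

The value of the first function at $1$ is $q-\langle tu,v\rangle$. The value of the second at $0$ is $-\langle tv,u\rangle=-\overline{\langle tu,v\rangle}$. It follows that

$$|q|\le\sum_\mu\big(|\chi_\mu(0)\psi_\mu(1)|+|\chi_\mu(1)\psi_\mu(0)|\big)\le\sum_\mu\big(|\gamma_\mu|+|\gamma_\mu+m_\mu|\big).\tag{7}$$

The last step uses (5) and the inequality $(|\chi(1)|-|\chi(0)|)(|\psi(1)|-|\psi(0)|)\ge0$, which follows from (4).

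**Step 2: variations.** We have

$$K(\lambda)=\max_{f\in V_\lambda}\big(2\operatorname{Re}f(0)-\|f\|^2\big),$$

with the maximum attained at $u$. Let $\lambda(s)$ and $u_s\in V_{\lambda(s)}$ be smooth families with $\lambda(0)=\lambda$ and $u_0=u$. Then $K(\lambda(s))\ge2\operatorname{Re}u_s(0)-\|u_s\|^2$, with equality at $s=0$. So the derivatives at $s=0$ agree:

$$\dot K=2\operatorname{Re}\big(\dot u(0)-\langle\dot u,u\rangle\big)=2\operatorname{Re}\,\big((1-P)\dot u\big)(0).$$

For $\lambda(s)=(1+s)\lambda$, take $u_s(t)=u((1+s)t)$. This gives

$$\dot K=-\int_0^1t\,(|u|^2)'\,dt=K-|q|^2.\tag{8}$$

Next move all copies of $\mu$ to $\mu+s\zeta$, keeping the polynomial coefficients of $u$ fixed. Then $(1-P)\dot u=\zeta\overline{\chi_\mu(0)}\psi_\mu$, so

$$\dot K=2\operatorname{Re}(\zeta\gamma_\mu).\tag{9}$$

**Step 3: optimization.** For $\delta>0$, let $\lambda=\lambda^\delta$ maximize $K(\lambda)-\delta|\lambda|^2$ on $H$. As $\delta\to0$, the maximum tends to $\sup_HK<\infty$. Hence $K(\lambda^\delta)\to\sup_HK$ and $\delta|\lambda^\delta|^2\to0$. In particular $\delta|\lambda^\delta|\to0$.

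Dilations preserve $H$, so (8) gives $K-|q|^2=2\delta|\lambda|^2\to0$.

If $\operatorname{Re}\mu>0$, every direction $\zeta$ is admissible in (9), so $\gamma_\mu=\delta m_\mu\bar\mu$. If $\operatorname{Re}\mu=0$, the directions $\pm i$ are admissible, and (6) gives $\gamma_\mu=-m_\mu/2+\delta m_\mu\bar\mu$. In both cases

$$|\gamma_\mu|+|\gamma_\mu+m_\mu|\le m_\mu(1+2\delta|\lambda|).$$

By (7), $|q|\le N+o(1)$. Therefore $\sup_HK\le N^2$. ∎

## 3. Proof of Theorem B

By Theorem C we may assume $x>0$. Choose distinct $\lambda_1,\dots,\lambda_N$ in the closed right half-plane that include the exponents of $f$. Orthonormalize $e^{\lambda_1t},\dots,e^{\lambda_Nt}$ in $L^2[0,1]$, in this order, to obtain $\phi_1,\dots,\phi_N$. Put

$$a_k=\phi_k(0),\qquad b_k=\phi_k(1),\qquad A_k=|a_k|^2,\qquad v_k(x)=\phi_k(-x).$$

By Cauchy–Schwarz it suffices to show that $\sum|v_k(x)|^2\le9N^2\rho(x)^{2N-2}$.

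Theorem C, applied to the span of the first $k$ functions, gives

$$A_1+\dots+A_k\le k^2.\tag{10}$$

Since $(D-\lambda_k)\phi_k\perp\phi_k$, we also have $|b_k|^2-|a_k|^2=2\operatorname{Re}\lambda_k\ge0$.

**A differential inequality.** Put

$$\alpha_k=\sum_{j\le k}\bar a_jv_j,\qquad\beta_k=\sum_{j\le k}\bar b_jv_j,\qquad R_k=|\alpha_k|^2+|\beta_k|^2,$$

all equal to $0$ for $k=0$. The span of $\phi_1,\dots,\phi_k$ is invariant under $D$, and

$$\langle\phi_j',\phi_i\rangle+\langle\phi_j,\phi_i'\rangle=b_j\bar b_i-a_j\bar a_i .$$

Expanding each $\phi_j'$ in the basis gives

$$\frac d{dx}\sum_{j\le k}|v_j|^2=|\alpha_k|^2-|\beta_k|^2.\tag{11}$$

Fix $\sigma>0$ and define $\kappa_k\ge1$ by $\kappa_k-\kappa_k^{-1}=2A_k/\sigma$. We claim that

$$(|v_k|^2)'-\kappa_kR_{k-1}+\kappa_k^{-1}R_k\le2\sigma|v_k|^2.\tag{12}$$

Write $\kappa=\kappa_k$. By (11), the left side equals

$$(\kappa+1)\big(\kappa^{-1}|\alpha_k|^2-|\alpha_{k-1}|^2\big)-(\kappa-1)\big(\kappa^{-1}|\beta_k|^2+|\beta_{k-1}|^2\big).$$

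If $\kappa=1$, then $a_k=0$ and this expression vanishes. If $\kappa>1$, Cauchy–Schwarz gives

$$\kappa^{-1}|\alpha_k|^2-|\alpha_{k-1}|^2\le\frac{|\alpha_k-\alpha_{k-1}|^2}{\kappa-1},\qquad \kappa^{-1}|\beta_k|^2+|\beta_{k-1}|^2\ge\frac{|\beta_k-\beta_{k-1}|^2}{\kappa+1}.$$

Since $|b_k|\ge|a_k|$, the expression is at most

$$\Big(\frac{\kappa+1}{\kappa-1}-\frac{\kappa-1}{\kappa+1}\Big)A_k|v_k|^2=2\sigma|v_k|^2.$$

This proves (12).

Let $P_0=1$, $P_k=\kappa_1\cdots\kappa_k$, $w_k=(P_kP_{k-1})^{-1}$ and $S=\sum w_k|v_k|^2$. Then $w_k\kappa_k=P_{k-1}^{-2}$ and $w_k/\kappa_k=P_k^{-2}$. Multiply (12) by $w_k$ and sum. The terms containing $R_k$ telescope, and we get $S'\le2\sigma S$.

By (10), $S(0)\le N^2$. Since $w_kA_k=\frac\sigma2(P_{k-1}^{-2}-P_k^{-2})$, we also have $S(0)\le\sigma/2$. The weights $w_k$ are nonincreasing, so

$$\sum_k|v_k(x)|^2\le\min(N^2,\sigma/2)\,e^{2\sigma x}P_NP_{N-1}.\tag{13}$$

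**The choice of $\sigma$.** Let $h(y)=\operatorname{arsinh}(y/\sigma)$, so that $\log\kappa_j=h(A_j)$. On $[0,\infty)$ this function is increasing and concave. Hence

$$\log P_k\le\sum_{j\le k}h(2j-1)+\sum_{j\le k}h'(2j-1)\big(A_j-(2j-1)\big)\le\sum_{j\le k}h(2j-1),$$

where the last step is Abel summation with (10). Put $M=2N-1$. By concavity again,

$$\log(P_NP_{N-1})\le h(1)+\sum_{j=1}^{N-1}\big(h(2j-1)+h(2j+1)\big)\le h(1)+\int_1^Mh\le1+\int_0^Mh.$$

Here we used $h(1)-\int_0^1h=\int_0^1yh'(y)\,dy\le1$.

Now fix $x$, put $\rho=\rho(x)$ and $g=\log\rho$, and take $\sigma=M/\sinh g$. Since $\cosh g=1+2x$,

$$\int_0^Mh=Mh(M)-\sqrt{M^2+\sigma^2}+\sigma=Mg-2\sigma x.$$

Thus the right side of (13) is at most $e\rho^{2N-2}\min(\rho N^2,\rho\sigma/2)$. If $\rho\le2$, the minimum is at most $2N^2$. If $\rho\ge2$, it is at most

$$\rho\sigma/2=M/(1-\rho^{-2})\le4M/3\le2N^2.$$

As $2e<9$, the inequality follows. The statement on Turán's lemma follows by rescaling, since $\rho^n\le2T_n(1+2x)$. ∎

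## 4. Distribution estimates and proof of Theorem D

We use two elementary facts. The first follows from the concavity of $\log\sin\theta$ on $(0,\pi)$. With principal roots,

$$\operatorname{Im}w_j\ge Y>0\ \text{ for }1\le j\le n\quad\Longrightarrow\quad\operatorname{Im}\prod_{j=1}^nw_j^{1/n}\ge Y.\tag{14}$$

The second is the classical argument for Kolmogorov's weak-type inequality. Let $F$ be holomorphic in a disc or half-plane, with $\operatorname{Im}F>0$, and continuous up to the boundary except at finitely many points. Let $\omega(z,\cdot)$ denote harmonic measure. Then for $s>0$,

$$\omega\big(z,\{|F|>s\}\big)\le\frac2\pi\arg\frac{s+F(z)}{s-F(z)}.\tag{15}$$

Indeed, this argument is harmonic, takes values in $(0,\pi)$, and is at least $\pi/2$ where $|F|>s$.

**Proof of Theorem D.** After multiplying by a monomial, assume $m_0=0$, and put $d=m_n$. Let

$$p_+=zp'/d,\qquad p_-=p-p_+.$$

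Both have $n$ terms, and $p_+$ has leading coefficient $c_n$. Writing $\|p\|_1=\sum|c_k|$, we have $\|p_+\|_1+\|p_-\|_1=\|p\|_1$.

If $z_1,\dots,z_d$ are the zeros of $p$, then for $|z|=1$,

$$\frac{p_\pm(z)}{p(z)}=\frac12\pm\frac1{2d}\sum_j\frac{1-|z_j|^2+2i\operatorname{Im}(z_j\bar z)}{|z-z_j|^2}.$$

Replacing $z_j$ by $1/\bar z_j$ changes the sign of the real part of the $j$th summand and preserves its imaginary part. Let $\zeta_j$ be whichever of these two points lies in the closed unit disc. Then, on $\mathbb T$ outside a finite set,

$$|p_\pm|\le|w|\,|p|,\qquad w(z)=\frac1d\sum_j\frac1{1-\bar\zeta_jz}.$$

The function $w$ is holomorphic in the disc, with $w(0)=1$ and $\operatorname{Re}w>1/2$.

Repeat this step $n$ times, until a monomial remains. We may either always choose $p_+$, or always choose the polynomial with the larger norm $\|\cdot\|_1$. For one of these two rules, the final monomial has modulus at least

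$$Q=\max(2^{-n}\|p\|_1,|c_n|).$$

Let $W$ be the geometric mean of the $n$ functions $w$ that arise. Then $Q\le|W|^n|p|$ almost everywhere on $\mathbb T$. Also $W(0)=1$, and $\operatorname{Re}W\ge1/2$ by (14).

Put $b=(Q/\sup_E|p|)^{1/n}$ and $F=i(2W-1)$. Then $F(0)=i$, $\operatorname{Im}F>0$ in the disc, and $|F|\ge2b-1$ almost everywhere on $E$. For $0<s<2b-1$, (15) gives

$$\frac{|E|}{2\pi}\le\frac4\pi\arctan\frac1s .$$

Hence $2b\le1+\cot(|E|/8)$, which is the assertion. ∎

For the line we need a variant. A *unit Cauchy sum* is a finite sum

$$\Phi(t)=\sum_i\frac{\omega_i}{t-z_i},\qquad z_i\in\mathbb C,\quad\omega_i\ge0,\quad\sum_i\omega_i\le1.$$

**Lemma 1.** *Let $\Phi_1,\dots,\Phi_n$ be unit Cauchy sums. Let $K,r,s>0$, and suppose that $s':=s/(1+r)-K/r>0$. Then*

$$\Big|\Big\{t\in\mathbb R:\prod_{j=1}^n(|\Phi_j(t)|+K)\ge s^n\Big\}\Big|\le\frac4{s'}.$$

*Proof.* Obtain $H_j$ from $-\Phi_j$ by replacing each pole in the upper half-plane by its conjugate. Then $\operatorname{Im}H_j\ge0$ in the upper half-plane. On $\mathbb R$ we have $\operatorname{Re}H_j=-\operatorname{Re}\Phi_j$ and $\operatorname{Im}H_j\ge|\operatorname{Im}\Phi_j|$. With $Y=K/r$, Cauchy–Schwarz gives

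$$|\Phi_j|+K\le\sqrt{1+r^2}\sqrt{|\Phi_j|^2+Y^2}<(1+r)|H_j+iY|\quad\text{on }\mathbb R.$$

Set $F=\prod_j(H_j+iY)^{1/n}-iY$. By (14), $\operatorname{Im}F\ge0$. Apart from finitely many points, the set in the lemma lies in $X=\{t:|F(t)|>s'\}$.

As $y\to\infty$, we have $F(iy)=i\theta/y+O(y^{-2})$, where $\theta\le1$ is the mean of the total masses of the $\Phi_j$. If $\theta=0$, then $F=0$ and $X$ is empty. Otherwise (15) gives

$$|X|=\lim_{y\to\infty}\pi y\,\omega(iy,X)\le4\theta/s'.\qquad∎$$

## 5. Zeros near a real segment

Part (i) of the next lemma is standard and rests on a growth estimate of the type used by Tijdeman [Tij]. Part (ii) is a version of Langer's zero count (see [N]) for complex exponents. Its proof uses Voorhoeve's complex Rolle inequality [V]. Zeros are counted with multiplicity.

**Lemma 2.** *Let $f$ have exactly $m+1\ge2$ terms, with exponents in a closed disc of radius $\Delta$. Put $B=m+\Delta$, and let $\lambda$ be any exponent of $f$.*

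(i) *There is a multiset $Z$ of at most $CB$ zeros of $f$, contained in $\{|z|\le7\}$ and containing all zeros in $\{|z|\le2\}$, such that*

$$\Big|\frac{f'(z)}{f(z)}-\lambda-\sum_{\zeta\in Z}\frac1{z-\zeta}\Big|\le CB\qquad(|z|\le2).$$

(ii) *If $[a,b]\subset[0,1]$ and $0<r\le1/4$, the number of zeros of $f$ within distance $r^3$ of $[a,b]$ is at most*

$$m+(b-a)\Delta/\pi+CBr.$$

(iii) *For such $a,b,r$ there is a unit Cauchy sum $\Phi$ with*

$$|f'/f-\lambda|\le\big(m+(b-a)\Delta/\pi+CBr\big)|\Phi|+CBr^{-3}\quad\text{on }[a,b].$$

*Proof.* (i) The exponents of $g=e^{-\lambda z}f$ have modulus at most $2\Delta$. Choose $z_0$ on the unit circle with $|g(z_0)|=\max_{|z|\le1}|g|$. In the notation of (3), Cauchy's estimates give

$$|g_k(0)|\le\sum_{i=0}^k\binom ki(2\Delta)^{k-i}\,i!\,|g(z_0)|\le k!\,e^{2\Delta}|g(z_0)|.$$

By (3), $|g(z)|\le e^{CB}|g(z_0)|$ for $|z|\le13$.

Let $Z$ consist of the zeros in $|z-z_0|\le6$. Jensen's formula shows that there are at most $CB$ of them.

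Landau's lemma [Tit, §3.9, Lemma α] states the following. If $|g/g(z_0)|<e^M$ on $|z-z_0|\le R$, with $M>1$, then $g'/g-\sum(z-\zeta)^{-1}=O(M/R)$ on $|z-z_0|\le R/4$. The sum is over the zeros with $|\zeta-z_0|\le R/2$. Taking $R=12$ proves (i).

(ii) *Horizontal segments.* Suppose that a holomorphic function $g$ and its derivative have no zeros on a horizontal segment. Let $\theta$ be a continuous argument of $g'/g$ there. Then

$$\operatorname{Im}(g''/g')=\operatorname{Im}(g'/g)+\theta'.$$

Multiply by $\operatorname{sgn}\sin\theta$ and integrate. The function $\theta'\operatorname{sgn}\sin\theta$ is almost everywhere the derivative of $\arccos(\cos\theta)$, which takes values in $[0,\pi]$. This gives Voorhoeve's inequality

$$\int|\operatorname{Im}(g'/g)|\le\pi+\int|\operatorname{Im}(g''/g')|.\tag{16}$$

Let $\alpha$ and $\beta$ be the least and greatest imaginary parts of the exponents, so that $\beta-\alpha\le2\Delta$. Order the exponents so that their imaginary parts are monotone, and define $f_k$ as in (3). On a horizontal segment of length $\ell$ where none of $f_0,\dots,f_m$ vanishes, put

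$$I_k=\int|\operatorname{Im}(f_k'/f_k-\lambda_k)|.$$

Applying (16) to $e^{-\lambda_kz}f_k$ gives

$$I_k\le\pi+I_{k+1}+\ell\,|\operatorname{Im}(\lambda_{k+1}-\lambda_k)|.$$

Since $I_m=0$, we get $I_0\le m\pi+\ell(\beta-\alpha)$. Use this for both the increasing and the decreasing order. It follows that the change of $\arg f$ from left to right lies in

$$[\ell\alpha-m\pi,\ \ell\beta+m\pi].\tag{17}$$

This holds at all but countably many heights.

*The rectangle.* Choose $\eta\in(r^3,2r^3)$ so that (17) holds at the heights $\pm\eta$. Consider the rectangles $[a-s,b+s]\times[-\eta,\eta]$ with $r<s<2r$. They lie in $|z|\le2$ and contain the zeros to be counted.

By (17), the horizontal sides contribute at most $2m\pi+2\Delta(b-a+4r)$ to the change of $\arg f$ around the boundary.

On the vertical sides use (i). The contributions of $\lambda$ cancel, and the error term contributes $O(B\eta)$. On a side with abscissa $x$, a zero $\zeta$ contributes at most

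$$\min\Big(\pi,\frac{2\eta}{|x-\operatorname{Re}\zeta|}\Big)\le\Big(\frac{2\pi\eta}{|x-\operatorname{Re}\zeta|}\Big)^{1/2}.$$

The average of this bound over $s$ is at most $C\sqrt{\eta/r}\le Cr$. So for some $s$ the vertical sides contain no zeros and contribute at most $CBr$ in total. The argument principle gives (ii).

(iii) In (i), the zeros counted in (ii) give the term containing $\Phi$. Each remaining zero contributes at most $r^{-3}$. ∎

## 6. Proof of Theorem A

By enlarging $C$, we may assume that $\varepsilon$ is smaller than any fixed absolute constant. We may also assume that $f$ has exactly $n+1$ terms. Indeed, lowering $n$ enlarges the set in (2), and for a single term that set is empty.

Let $C_0\ge5$ be a sufficiently large absolute constant, and put

$$r=\varepsilon^{1/(6C_0+12)},\qquad K=r^{-C_0}\varepsilon^{-5/6}=r^2/\varepsilon.$$

The constants $C$ in Steps 1–4 do not depend on $C_0$. We shall find unit Cauchy sums $\Phi_1,\dots,\Phi_n$ and a set $\Omega$ with $|\Omega|\le Cr\varepsilon$ such that

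$$\Big|\frac{f(0)}{f(t)}\Big|\le(1+\sqrt r)^n\prod_{j=1}^n(|\Phi_j(t)|+K),\qquad t\in[0,1]\setminus\Omega.\tag{18}$$

Finite sets of zeros and poles are tacitly included in $\Omega$.

**Step 1: widely spread exponents.** Suppose that $g$ has $m+1\ge2$ terms and $g(0)\ne0$. Let $\Delta$ be the radius of the smallest disc containing its exponents, and suppose that $\Delta\ge2m$.

By the minimality of $\Delta$, some exponent $\lambda$ satisfies $|g'(0)/g(0)-\lambda|\ge\Delta$. Then $\tilde g=(D-\lambda)g$ has $m$ terms, and $|\tilde g(0)|\ge\Delta|g(0)|$.

For small $r$ we have $\frac12+\frac1\pi+Cr<1$ and $Cr^{-3}\le K$. So Lemma 2(iii) gives $|\tilde g/g|\le\Delta(|\Phi|+K)$ on $[0,1]$. Therefore

$$\Big|\frac{g(0)}{g(t)}\Big|\le(|\Phi(t)|+K)\Big|\frac{\tilde g(0)}{\tilde g(t)}\Big|.$$

Starting from $f$, repeat this step for as long as possible. We reach a sum $g\in\mathcal E_{m+1}^+$ with exactly $m+1$ terms and $g(0)\ne0$, for which either $m=0$ or $\Delta<2m$. It remains to prove (18) with $g,m$ in place of $f,n$.

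If $m=0$, then $|g(0)/g(t)|\le1$ and we are done. From now on assume $m\ge1$ and $\Delta<2m$.

**Step 2: there is at most one large cluster of zeros.** By Lemma 2(ii), the number of zeros of $g$ within distance $r^3$ of $[0,1]$ is at most

$$m(1+2/\pi+Cr)\le5m/3.$$

Call $t\in[0,1]$ *heavy* if the disc $|z-t|\le r^3$ contains more than $5m/6$ zeros. Any two such discs intersect. Hence all heavy points lie in a closed interval $J\subset[0,1]$ of length at most $2r^3$. If there are none, take any such interval.

**Step 3: points outside $J$.** Let $Z$ be given by Lemma 2(i). It has at most $Cm$ elements. Put

$$\nu(t,s)=\#\{\zeta\in Z:|\zeta-t|\le s\},\qquad\tau=r\varepsilon<r^3.$$

Let $\Omega$ be the set of $t$ for which $\nu(t,s)>ms/\tau$ for some $s>0$. The Hardy–Littlewood maximal inequality, applied to $\sum_{\zeta\in Z}\delta_{\operatorname{Re}\zeta}$, gives $|\Omega|\le C\tau$.

Let $t\in[0,1]\setminus(J\cup\Omega)$. Splitting the following integral at $\tau$ and $r^3$, we obtain

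$$\sum_{\zeta\in Z}\log^+\frac1{|t-\zeta|}=\int_0^1\frac{\nu(t,s)}s\,ds\le m+\frac{5m}6\log\frac1\tau+Cm\log\frac1r.$$

By Lemma 2(i), $g(z)=e^{\lambda z+h(z)}\prod_{\zeta\in Z}(z-\zeta)$ on $|z|\le2$, with $|h'|\le Cm$. Since $\operatorname{Re}\lambda\ge0$ and $|\zeta|\le7$,

$$\log\Big|\frac{g(0)}{g(t)}\Big|\le\frac{5m}6\log\frac1\varepsilon+Cm\log\frac1r\le m\log K,$$

provided that $C_0$ is large enough. At these points (18) holds for $g$ with any choice of Cauchy sums.

**Step 4: points of $J$.** Order the exponents of $g$ arbitrarily and define $g_k$ as in (3). For $k<m$, the sum $g_k$ has $m-k+1$ terms, with exponents in a disc of radius $2m$.

Apply Lemma 2(iii) to $g_k$ on $J$. With $M=m(1+C_1r)$ for a suitable absolute $C_1\ge1$, we obtain unit Cauchy sums $\Psi_k$ such that

$$|g_{k+1}/g_k|\le(M-k)|\Psi_k|+Cmr^{-3}\le(M-k)(|\Psi_k|+K)\quad\text{on }J.$$

The last step uses $M-k\ge rm$ and $K\ge Cr^{-4}$.

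Formula (3), with $w=t$ and $z=-t$, gives $|g(0)|\le\sum_k|g_k(t)|/k!$, because all exponents have nonnegative real part. Since $K\ge1/r$, for $t\in J$ we get

$$\Big|\frac{g(0)}{g(t)}\Big|\le\sum_{k=0}^m\binom Mk\prod_{j<k}(|\Psi_j(t)|+K)\le\Big(\sum_{k=0}^m\binom Mkr^{m-k}\Big)\prod_{j<m}(|\Psi_j(t)|+K).$$

As $M\ge m$, Taylor's theorem gives $\sum_{k\le m}\binom Mky^k\le(1+y)^M$ for $y\ge0$. Taking $y=1/r$,

$$\sum_{k=0}^m\binom Mkr^{m-k}\le(1+r)^Mr^{m-M}\le e^{Cmr\log(1/r)}\le(1+\sqrt r)^m$$

for small $r$. This completes the proof of (18).

**Step 5: the measure.** Apply Lemma 1 with $s=1/(\varepsilon(1+\sqrt r))$. Since $K/r=r/\varepsilon$, we have $s'\ge(1-C\sqrt r)/\varepsilon$. By (18), the set in (2) has measure at most

$$|\Omega|+4/s'\le4\varepsilon(1+C\sqrt r).$$

This proves (2).

**Step 6: arbitrary exponents.** Rescale so that $I=[0,1]$ and $|E|=L$. The case $n=0$ of (1) is trivial, so let $n\ge1$ and $f\not\equiv0$. Let $t_0$ be a maximum point of $|f|$ on $I$, and put $\Lambda=\max|\operatorname{Re}\lambda_k|$. Define $\varepsilon>0$ by

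$$e^\Lambda\sup_E|f|=\varepsilon^n|f(t_0)|.$$

Put $\ell_+=1-t_0$ and $\ell_-=t_0$. The functions

$$t\mapsto e^{\Lambda\ell_\pm t}f(t_0\pm\ell_\pm t)$$

belong to $\mathcal E_{n+1}^+$. They have modulus at most $\varepsilon^n|f(t_0)|$ at those $t\in[0,1]$ for which $t_0\pm\ell_\pm t\in E$. Apply (2) to each, multiply by $\ell_\pm$, and add. This gives

$$L\le4\varepsilon(1+C\varepsilon^c).$$

If $\varepsilon\le L$, it follows that $1/\varepsilon\le4(1+CL^c)/L$. If $\varepsilon>L$, the same bound is trivial. This is (1) with $A=4+CL^c$. Together with $A(L)\ge(1+\sqrt{1-L})^2$, it shows that $A(L)\to4$. ∎
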